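\documentclass{amsart}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{assumptions}[equation]{Assumptions}
\newtheorem{remark}[equation]{Remark}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\OO}{\mathcal O}
\newcommand{\HB}{\operatorname{H}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Noetherian Birationally PI Graded Algebras Have Polynomial Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stephenson and Zhang showed that a noetherian connected graded algebra has subexponential growth, and it is a basic open question whether the growth must be polynomial. We prove that it is for every right noetherian graded domain whose function division ring is commutative or, more generally, PI. There is no restriction on the dimension, the characteristic or the degrees of the generators, and the twisting automorphism need not be regular on any projective model.

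The proof rests on a result that holds over every right noetherian connected graded algebra: in a finitely generated family of modules of bounded rank over a projective curve, the degrees of the graded pieces form a quasi-polynomial.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The na\"ive blowups of Rogalski and Stafford \cite{RS1} show how little of commutative geometry is forced by the noetherian condition. These algebras are noetherian, yet generic flatness fails for them, their point modules have no parameter scheme of locally finite type and they have no balanced dualizing complex. One property that does survive in their examples is polynomial growth. Stephenson and Zhang \cite{SZ} proved that exponential growth is impossible for a noetherian graded algebra, which leaves the question of whether intermediate growth can occur. The aim of this paper is to answer that question for the class of algebras to which na\"ive blowups belong, in every dimension. We begin with the definitions.

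The base field $k$ is algebraically closed, of any characteristic. A $k$-algebra $A=\bigoplus_{n\geq 0}A_n$ is \emph{connected graded} (\emph{cg}) if $A_0=k$ and each $A_n$ is finite dimensional. A right noetherian cg domain $A\neq k$ has a graded quotient ring $Q(A)=D[t,t^{-1};\sigma]$, where $D$ is a division ring. We call $A$ \emph{birationally commutative} if $D$ is a field and \emph{birationally PI} if $D$ is finite dimensional over its centre $K$. When $K/k$ is finitely generated, $\sigma$ induces a birational self-map of each projective model of $K$, and we write $\deg\sigma^n$ for the degree of its $n^{\rm th}$ iterate (see Notation~\ref{deg-defn}). We write $a_n\asymp b_n$ if $a_n/b_n$ is bounded above and below by positive constants for $n\gg0$.

\begin{theorem}\label{mainthm}
Let $A\neq k$ be a right noetherian cg domain that is birationally PI, with $Q(A)=D[t,t^{-1};\sigma]$, and let $K$ be the centre of $D$. Then:
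\begin{enumerate}
\item $A$ has finite Gelfand--Kirillov dimension.
\item $K$ is a finitely generated extension of $k$, say of transcendence degree $d$.
\item If $d\geq1$, there is an integer $e\geq 0$ such that $\max_{j\leq n}\deg\sigma^j\asymp n^e$.
\item For this integer, $e+2\leq \GK A\leq d(e+1)+1$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{intro-remark}
Part (1) does not really need $A$ to be a domain. It holds for every right noetherian cg algebra whose minimal prime factors are birationally PI; see Corollary~\ref{prime-cor}.
\end{remark}

Several cases of part (1) were known. For twisted homogeneous coordinate rings it is due to Artin and Van den Bergh \cite{AV} and Keeler \cite{Ke}. Rogalski and Zhang \cite{RZ} showed that a strongly noetherian, birationally commutative domain generated in degree one agrees with such a ring in large degree, so that case follows. Without the strong noetherian property, the closest earlier result is Rogalski's theorem \cite{Ro} on fields $D$ of transcendence degree two, where a noetherian algebra has GK-dimension $3$, $4$ or $5$. That theorem underlies the work on birationally commutative surfaces in \cite{RS2,Si,RSi}.

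These arguments use one of two things. Either $\sigma$ is an automorphism of a projective variety, or one appeals to the classification of birational maps of surfaces by Diller and Favre \cite{DF}. Neither is available in general. Rogalski and Sierra \cite{RSi} found noetherian algebras for which $\sigma$ is not an automorphism of any projective model. In dimension three and higher there is no classification of birational maps, and the sequence $\deg\sigma^n$ need not satisfy any linear recurrence \cite{HP}. So we argue in the opposite direction, and extract the dynamical information from the ascending chain condition. This is done by the next theorem, in which $A$ is arbitrary. For a field $K\supseteq k$ we write $A_K=A\otimes_kK$.

\begin{theorem}\label{module-thm}
Let $A$ be any right noetherian cg $k$-algebra and $K\supseteq k$ any field.
\begin{enumerate}
\item If a finitely generated graded $A_K$-module has a bounded Hilbert function, then that function is eventually periodic.
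\item Let $\Gamma$ be a regular integral projective curve over $K$ and $\mc M$ a finitely generated graded $A\otimes\OO_\Gamma$-module whose pieces $\mc M_n$ are locally free of bounded rank. Then $\deg\mc M_n$ is a quasi-polynomial in $n$ for $n\gg0$.
\item If $N$ is a graded $A_K$-module with $\sup_n\dim_KN_n<\infty$, then every finitely generated graded $A$-submodule of $N$ has finite GK-dimension over $k$.
\end{enumerate}
\end{theorem}

The three parts of Theorem~\ref{module-thm} are proved in Proposition~\ref{periodic}, Theorem~\ref{curve-thm} and Theorem~\ref{growth-thm}, respectively. Part (1) of Theorem~\ref{mainthm} is the case $A\subseteq N=Q(A)$ of the last of these, and the remaining parts are proved in Section~\ref{degrees}.

The central step is Theorem~\ref{module-thm}(2). In large degree a finitely generated module is determined by a fixed number of consecutive graded pieces, which we call a window. If the ranks are bounded then all the windows of $\mc M$ define curves in a single quasi-projective variety. On the closure of the union of these curves, the degrees of the later pieces of $\mc M$ are intersection numbers. The space of curve classes is finite dimensional, and this gives a linear recurrence. It matters here that the base is a curve, since a torsion-free family is then flat. Over a surface the na\"ive blowups give torsion-free families that are not even generically flat \cite[Theorem~1.1(9)]{RS1}.

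Three of the ideas have antecedents. Rogalski and Stafford \cite[Section~2]{RS2} used the finite presentation of point modules to show that the truncated point schemes stabilize locally. Piontkovski \cite{Pi} treated consecutive graded pieces of bounded dimension as the states of an algebraic dynamical system. Finally, obtaining a recurrence for degrees from a finite dimensional N\'eron--Severi space is the usual consequence of algebraic stability, as in \cite{DF}.

We end the introduction by saying what is not proved. We do not settle the question of Stephenson and Zhang for arbitrary noetherian algebras. Nor do we show, for the algebras of Theorem~\ref{mainthm}, that the GK-dimension is an integer or that the Hilbert series is rational. Remark~\ref{final-remark} explains where the method stops.

\section{Definitions and background material}\label{definitions}

In this section we collect the results that we quote and set up the windows mentioned above. Modules are always right modules.

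\begin{assumptions}\label{global}
Fix a right noetherian cg $k$-algebra $A$. It is finitely presented, so we may write $A=T(V)/(R)$, where $V=\bigoplus_{e\geq1}V_e$ and $R=\bigoplus_{e\geq1}R_e\subset T(V)$ are finite dimensional graded vector spaces. Fix an integer $c\geq1$ such that $V_e=R_e=0$ for $e>c$.
\end{assumptions}

We need the following two theorems.

\begin{theorem}\label{quoted}
Keep Assumptions~\ref{global}.
\begin{enumerate}
\item {\rm (de Jong \cite[Theorem~5.1]{ASZ})} For every field $K\supseteq k$, the algebra $A_K$ is right noetherian.
\item {\rm (Stephenson and Zhang \cite[Theorem~0.1]{SZ})} One has $\limsup_n(\dim_kA_n)^{1/n}\leq1$.\qed
\end{enumerate}
\end{theorem}

By part (1) and the Hilbert basis theorem, $A\otimes_kC$ is right noetherian whenever $C$ is a commutative algebra that is finitely generated over a field $K\supseteq k$.

A sequence is \emph{eventually quasi-polynomial} if there is some $p\geq1$ such that, for large $n$, it is a polynomial on each residue class modulo $p$.

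\begin{lemma}\label{kronecker}
Let $(a_n)$ be a sequence of integers which, for $n\gg0$, satisfies a nontrivial linear recurrence with rational coefficients. If $\limsup|a_n|^{1/n}\leq1$, then $(a_n)$ is eventually quasi-polynomial.
\end{lemma}

\begin{proof}
By Fatou's lemma, $\sum a_nz^n=f(z)/g(z)$ for coprime polynomials $f,g\in\mb Z[z]$ with $g(0)=1$. The inverses of the roots of $g$ are algebraic integers, all of whose conjugates have modulus at most one. By Kronecker's theorem they are roots of unity.
\end{proof}

Let $Z$ be a scheme of finite type over a field $K\supseteq k$. A \emph{finitely generated graded $A\otimes\OO_Z$-module} is a direct sum $\mc M=\bigoplus_n\mc M_n$ of coherent sheaves, with an $\OO_Z$-linear graded action of $A$, that is generated over $A$ by finitely many of the $\mc M_n$. For an affine open set $U\subseteq Z$, the $A\otimes\OO_Z(U)$-module $\mc M(U)$ is noetherian. As $Z$ has a finite affine cover, every graded submodule of $\mc M$ with coherent pieces is again finitely generated.

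\begin{lemma}\label{presentation}
Let $\mc M$ be a finitely generated graded $A\otimes\OO_Z$-module. For $n\gg0$ the sequence
\begin{equation}\label{three-term}
\bigoplus_e\mc M_{n-e}\otimes_kR_e\longrightarrow\bigoplus_e\mc M_{n-e}\otimes_kV_e\longrightarrow\mc M_n\longrightarrow0
\end{equation}
is exact. Here the first map writes a relation as $\rho=\sum_v\rho_vv$, with $v$ running through a homogeneous basis of $V$, and sends $m\otimes\rho$ to $\sum_vm\rho_v\otimes v$.
\end{lemma}

\begin{proof}
The complex $A\otimes R\to A\otimes V\to A$ is the start of a free resolution of the left module $k$. So, over an affine open set $U$ with $C=\OO_Z(U)$, the homology groups of \eqref{three-term} are the degree $n$ parts of
\[
\Tor_i^A(\mc M(U),k)=\Tor_i^{A\otimes C}(\mc M(U),C),\qquad i=0,1.
\]
Since $\mc M(U)$ has a resolution by finitely generated graded free $A\otimes C$-modules, these are finitely generated $C$-modules. They therefore vanish in large degree.
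\end{proof}

\begin{definition}\label{window}
A \emph{window} on $Z$ consists of coherent sheaves $\mc F_0,\dots,\mc F_{c-1}$ and maps $\mc F_j\otimes V_e\to\mc F_{j+e}$ for $j+e<c$. Its \emph{continuation} is the graded $T(V)\otimes\OO_Z$-module $\bigoplus_{j\geq0}\mc F_j$ defined recursively as follows. For $j\geq c$ let $\mc F_j$ be the cokernel of the map
\[
\bigoplus_e\mc F_{j-e}\otimes R_e\longrightarrow\bigoplus_e\mc F_{j-e}\otimes V_e
\]
given by the formula in Lemma~\ref{presentation}. This formula only uses the action of $V$ between pieces of degree less than $j$. The projection to the cokernel defines the action $\mc F_{j-e}\otimes V_e\to\mc F_j$.
\end{definition}

Two properties of this construction will be used repeatedly. First, since it is defined by cokernels, it commutes with arbitrary pullback and with tensoring by an invertible sheaf. Second, if $\mc M$ is finitely generated and $n\gg0$, then Lemma~\ref{presentation} shows that the continuation of the window $\mc M_n,\dots,\mc M_{n+c-1}$ is $\bigoplus_{j\geq0}\mc M_{n+j}$.

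\section{Modules with bounded Hilbert function}\label{bounded}

Assumptions~\ref{global} remain in force. The next result, which is Theorem~\ref{module-thm}(1), will control the ranks in a family of modules. Finite presentation alone would not suffice for it: in positive characteristic there are finitely presented graded algebras of linear growth with irrational Hilbert series \cite{Pi}.

\begin{proposition}\label{periodic}
Let $K\supseteq k$ be a field and $M$ a finitely generated graded $A_K$-module with $\dim_KM_n\leq r$ for all $n$. Then the sequence $\dim_KM_n$ is eventually periodic.
\end{proposition}

\begin{proof}
By Theorem~\ref{quoted}(1) we may assume that $K$ is algebraically closed. Since $A$ is generated in degrees at most $c$, a finitely generated module of infinite dimension cannot vanish in $c$ consecutive large degrees. Thus a chain of graded submodules of $M$ whose successive factors are infinite dimensional has length at most $cr$. By taking a longest such chain, we reduce to the case where $M$ is infinite dimensional and each of its graded submodules has either finite dimension or finite codimension.

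Some dimension vector occurs for the window $M_n,\dots,M_{n+c-1}$ for infinitely many large $n$. After choosing bases, these windows give points $w_n$ of the affine space of all windows with that dimension vector. Let $Z$ be an irreducible component of the closure of this set of points that contains $w_n$ for infinitely many $n$. Give $Z$ its reduced structure. The points $w_n$ that lie on $Z$ are dense in $Z$.

Let $\bigoplus\mc F_j$ be the continuation of the universal window on $Z$ and write $\rho_j$ for the generic rank of $\mc F_j$. The fibre of $\mc F_j$ at $w_n$ is $M_{n+j}$. If $c$ consecutive $\rho_j$ were zero, then the corresponding sheaves would vanish on a nonempty open set, and hence at some $w_n$. This is impossible because $M$ is infinite dimensional. So $\rho_j\neq0$ for infinitely many $j$.

Now fix $n$ with $w_n\in Z$. As $K$ is algebraically closed, there is a valuation ring $O$ of $K(Z)$ that dominates $\OO_{Z,w_n}$ and has residue field $K$. Let $\overline F_j$ be the quotient of $\mc F_{j,w_n}\otimes_{\OO_{Z,w_n}}O$ by its torsion submodule. It is finitely generated and torsion-free over a valuation ring, so it is free, of rank $\rho_j$. The action of $V$ preserves torsion. Therefore $\bigoplus_j\overline F_j\otimes_OK$ is a factor module of $\bigoplus_jM_{n+j}$ with Hilbert function $(\rho_j)$. This factor is infinite dimensional, and so the kernel is finite dimensional. Hence
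\[
\dim_KM_{n+j}=\rho_j\qquad\text{for }j\gg0.
\]
Applying this to two different values $n$ and $n'$ shows that $\dim_KM_{n+j}=\dim_KM_{n'+j}$ for $j\gg0$.
\end{proof}

\section{Families of modules over curves}\label{curves}

The goal of this section is to prove Theorem~\ref{module-thm}(2). We keep Assumptions~\ref{global}, and fix a field $K\supseteq k$ and a regular integral projective curve $\Gamma$ over $K$. Degrees are measured over $K$, so that a locally free sheaf $\mc E$ of rank $r$ satisfies
\begin{equation}\label{RR}
\chi(\mc E)=\deg\mc E+r\chi(\OO_\Gamma).
\end{equation}

\begin{theorem}\label{curve-thm}
Let $\mc M$ be a finitely generated graded $A\otimes\OO_\Gamma$-module such that the $\mc M_n$ are locally free of bounded rank. Then the sequence $\deg\mc M_n$ is eventually quasi-polynomial.
\end{theorem}

The proof has two halves: a bound on the growth of the degrees and a recurrence. The first comes from the following observation. Modules of this kind were studied in a special case in \cite{RSi}, under the name of cohomology modules.

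\begin{lemma}\label{cohomology}
If $\mc M$ is any finitely generated graded $A\otimes\OO_\Gamma$-module, then $\HB^0(\Gamma,\mc M)$ and $\HB^1(\Gamma,\mc M)$ are finitely generated $A_K$-modules.
\end{lemma}

\begin{proof}
There is an exact sequence $0\to\mc N\to\mc P\to\mc M\to0$, where $\mc P$ is a finite direct sum of modules $\mc M_n\otimes_kA$ and $\mc N$ is finitely generated. Each $\HB^i(\Gamma,\mc P)$ is a finitely generated free $A_K$-module. As $\Gamma$ is a curve, $\HB^1(\Gamma,\mc M)$ is a factor of $\HB^1(\Gamma,\mc P)$, and so it is finitely generated. The same conclusion then holds for $\HB^1(\Gamma,\mc N)$. Now use the exact sequence
\[
\HB^0(\Gamma,\mc P)\to\HB^0(\Gamma,\mc M)\to\HB^1(\Gamma,\mc N)
\]
and the fact that $A_K$ is right noetherian.
\end{proof}

The recurrence comes from a purely geometric statement. In it, the open set on which a sheaf is locally free may shrink with $j$, and no single open set need work for all the sheaves.

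\begin{lemma}\label{finite-rank}
Let $Z_0$ be a quasi-projective $K$-scheme, let $\{\mc F_j\}_{j\geq0}$ be coherent sheaves on $Z_0$ and let $\{s_j\}_{j\geq0}$ be integers. Let $\Phi$ be a set of $K$-morphisms $\phi:\Gamma\to Z_0$ such that $\phi^*\mc F_j$ is locally free of rank $s_j$ for all $\phi\in\Phi$ and all $j$. Then the sequences
\[
(\deg\phi^*\mc F_j)_{j\geq0},\qquad\phi\in\Phi,
\]
span a finite dimensional subspace of $\mb Q^{\mb N}$.
\end{lemma}

\begin{proof}
The closure of $\bigcup_\phi\phi(\Gamma)$ has finitely many irreducible components. Each $\phi(\Gamma)$ lies in one of them, and each component is the closure of the union of those $\phi(\Gamma)$ that it contains. We may therefore assume that $Z_0=Z$ is integral and that $\bigcup_\phi\phi(\Gamma)$ is dense in $Z$.

The function $z\mapsto\dim_{k(z)}\mc F_j\otimes k(z)$ is upper semicontinuous and takes the value $s_j$ on a dense set. Thus $s_j$ is its minimum value, and the set $U_j$ where that value is attained is open and contains every $\phi(\Gamma)$. Since $Z$ is reduced, $\mc F_j|_{U_j}$ is locally free. Let $\lambda_j$ be its determinant.

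Choose a projective closure $\overline Z$ of $Z$. By de Jong's theorem on alterations \cite[Theorem~4.1]{dJ}, there is a surjective, generically finite morphism $\psi:\wt Z\to\overline Z$ from a regular integral projective $K$-scheme. As $\wt Z$ is regular, the invertible sheaf $\psi^*\lambda_j$ on $\psi^{-1}(U_j)$ extends to an invertible sheaf $\wt\lambda_j$ on $\wt Z$.

Given $\phi\in\Phi$, the surjectivity and properness of $\psi$ provide a finite surjection $\nu:\Gamma'\to\Gamma$ from a regular integral curve and a morphism $\phi':\Gamma'\to\wt Z$ with $\psi\phi'=\phi\nu$. The image of $\phi'$ lies in $\psi^{-1}(U_j)$ for every $j$. Consequently
\[
\deg\phi^*\mc F_j=\wt\lambda_j\cdot\gamma_\phi\quad\text{for all }j,\qquad\text{where }\gamma_\phi=\frac{1}{\deg\nu}\,\phi'_*[\Gamma'].
\]
So all of our sequences lie in the image of the linear map $\gamma\mapsto(\wt\lambda_j\cdot\gamma)_j$ on the space of rational $1$-cycles on $\wt Z$ modulo numerical equivalence. That space is finite dimensional by the theorem of the base \cite[Chapter~IV]{Kl}.
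\end{proof}

\begin{proof}[Proof of Theorem~\ref{curve-thm}]
Write $r_n$ for the rank of $\mc M_n$ and $\delta_n=\deg\mc M_n$. By Lemma~\ref{cohomology}, Theorem~\ref{quoted}(2) and \eqref{RR}, we have $\limsup|\delta_n|^{1/n}\leq1$. By Lemma~\ref{kronecker} it remains to find a linear recurrence.

Proposition~\ref{periodic}, applied to the generic fibre of $\mc M$, shows that $r_n$ is eventually periodic, say with period $p$. Let $I$ be the set of all sufficiently large multiples of $p$. We may assume that, for $n\in I$, the number $s_j=r_{n+j}$ is independent of $n$, and that the continuation of the window $\mc M_n,\dots,\mc M_{n+c-1}$ is $\bigoplus_j\mc M_{n+j}$.

For $0\leq j<c$, let $G_j$ be the Grassmannian of rank $s_j$ quotients of $K^{s_j+1}$, with universal quotient $\mc Q_j$. Let $Z_0$ be the total space of the vector bundle
\[
\bigoplus_{j+e<c}\mc Hom(\mc Q_j\otimes V_e,\,\mc Q_{j+e})\qquad\text{over }G_0\times\dots\times G_{c-1}.
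\]
This is a quasi-projective variety, and it carries a tautological window whose sheaves are the pullbacks of the $\mc Q_j$. Write $\bigoplus_j\mc F_j$ for the continuation of that window.

For each $n\in I$, choose an invertible sheaf $\mc H_n$ on $\Gamma$ such that $\mc M_{n+j}\otimes\mc H_n$ is generated by its global sections for $0\leq j<c$. Since $\Gamma$ is a curve and $K$ is infinite, $s_j+1$ general sections already generate this sheaf. Such sections, together with the action of $V$ on $\mc M$, define a morphism $\phi_n:\Gamma\to Z_0$ that pulls the tautological window back to $\mc M_n\otimes\mc H_n,\dots,\mc M_{n+c-1}\otimes\mc H_n$. By the remarks after Definition~\ref{window},
\[
\phi_n^*\mc F_j\cong\mc M_{n+j}\otimes\mc H_n\qquad\text{for all }j\geq0.
\]
In particular, Lemma~\ref{finite-rank} applies to $\Phi=\{\phi_n:n\in I\}$. Since
\[
\delta_{n+j}=\deg\phi_n^*\mc F_j-s_j\deg\mc H_n,
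\]
the sequences $(\delta_{n+j})_{j\geq0}$ for $n\in I$ all lie in one finite dimensional $\mb Q$-vector space. As $I$ is infinite, there are rational numbers $b_n$, almost all but not all zero, such that $\sum_nb_n\delta_{n+j}=0$ for every $j\geq0$. This is the required recurrence.
\end{proof}

\section{Growth}\label{growth}

We now pass from curves to arbitrary fields and prove Theorem~\ref{module-thm}(3). Assumptions~\ref{global} remain in force. The first step is to reduce to a finitely generated field.

\begin{lemma}\label{descent}
Let $K\supseteq k$ be a field, $N$ a graded $A_K$-module and $M\subseteq N$ a finitely generated graded $A$-submodule. Then there is a subfield $K_0\subseteq K$, finitely generated over $k$, such that the natural map $K\otimes_{K_0}K_0M\to KM$ is an isomorphism.
\end{lemma}

\begin{proof}
Homogeneous generators of $M$ give a surjection $P\otimes_kK\to KM$, where $P$ is a finitely generated free $A$-module. By Theorem~\ref{quoted}(1) the kernel is finitely generated. Its generators lie in $P\otimes_kK_0$ for some finitely generated subfield $K_0$. If $N_0$ is the factor of $P\otimes_kK_0$ by the submodule they generate, then $KM\cong K\otimes_{K_0}N_0$, and this isomorphism identifies $N_0$ with $K_0M$.
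\end{proof}

\begin{notation}\label{height}
Let $K/k$ be finitely generated, with transcendence basis $x_1,\dots,x_d$, where $d\geq1$. Let $\pi:X\to(\mb P^1)^d$ be the normalization of $(\mb P^1)^d$ in $K$; this is a finite morphism. Let $\Gamma_i$ be the generic fibre of the projection $X\to(\mb P^1)^{d-1}$ that omits the $i^{\rm th}$ coordinate. It is a regular integral projective curve over $K_i=k(x_j:j\neq i)$, and its function field is $K$.

If $U\subset K$ is a finite dimensional $k$-subspace containing $1$, let $P(U)$ be the smallest effective Weil divisor on $X$ with $U\subseteq\HB^0(X,\OO_X(P(U)))$. The subsheaf $\OO_{\Gamma_i}U$ of the constant sheaf $K$ is $\OO_{\Gamma_i}(P(U)|_{\Gamma_i})$. Define the \emph{height} of $U$ to be
\[
h(U)=\sum_{i=1}^d\deg(\OO_{\Gamma_i}U).
\]
\end{notation}

\begin{lemma}\label{height-lemma}
Let $U$ and $U'$ be subspaces as in Notation~\ref{height}.
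\begin{enumerate}
\item One has $h(UU')=h(U)+h(U')$. If $wU\subseteq U'$ for some $w\in K^\times$, then $h(U)\leq h(U')$.
\item If $U\neq k$, then $h(U)\geq1$.
\item There is a constant $C$, depending only on $\pi$, such that $\dim_kU\leq C(h(U)+1)^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the corresponding facts about invertible sheaves on each $\Gamma_i$. For the other parts, put $P=P(U)$ and $h=h(U)$. The effective divisor $\pi_*P$ on $(\mb P^1)^d$ has multidegree $(\deg\OO_{\Gamma_i}U)_i$. If $U\neq k$ then $P\neq0$, whence $\pi_*P\neq0$, which proves (2). Since $P\leq\pi^*\pi_*P$, the space $U$ embeds in $\HB^0(X,\pi^*\OO(h,\dots,h))$. As $X$ is projective of dimension $d$, this proves (3).
\end{proof}

\begin{theorem}\label{growth-thm}
Let $K\supseteq k$ be a field and $N$ a graded $A_K$-module with $\sup_n\dim_KN_n<\infty$. Then every finitely generated graded $A$-submodule $M\subseteq N$ has finite GK-dimension.

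More precisely, suppose that $K$ is as in Notation~\ref{height}, and put
\begin{equation}\label{delta}
\delta_n=\sum_{i=1}^d\deg(\OO_{\Gamma_i}M_n),
\end{equation}
where $\OO_{\Gamma_i}M_n$ is the subsheaf of the constant sheaf $N_n$ generated by $M_n$. Then $\delta_n$ is eventually quasi-polynomial, and $\dim_kM_n\leq C'(\delta_n+1)^d$ for a constant $C'$.
\end{theorem}

\begin{proof}
By Lemma~\ref{descent} we may assume that $K$ is finitely generated and that $N=KM$. If $K=k$ there is nothing to prove, so we are in the situation of Notation~\ref{height}.

Each $\mc M^{(i)}=\bigoplus_n\OO_{\Gamma_i}M_n$ is a graded $A\otimes\OO_{\Gamma_i}$-module, and it is generated by the generators of $M$. Its pieces are torsion-free and therefore locally free, of rank $\dim_KN_n$. Theorem~\ref{curve-thm}, applied over the fields $K_i$, shows that $\delta_n$ is eventually quasi-polynomial.

Fix $n$ with $r=\dim_KN_n>0$ and choose a $K$-basis $m_1,\dots,m_r$ of $N_n$ inside $M_n$. Identify $\bigwedge^r_KN_n$ with $K$ by means of $m_1\wedge\dots\wedge m_r$. Let $U\subset K$ be the $k$-span of all the $r$-fold exterior products of elements of $M_n$. Then $1\in U$ and $\OO_{\Gamma_i}U=\det\mc M^{(i)}_n$, so $h(U)=\delta_n$. By Cramer's rule, the coordinates of any element of $M_n$ in our basis belong to $U$. Lemma~\ref{height-lemma}(3) now gives
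\[
\dim_kM_n\leq r\dim_kU\leq rC(\delta_n+1)^d.
\]
Since $r$ is bounded independently of $n$, the Hilbert function of $M$ is bounded by a polynomial.
\end{proof}

\begin{corollary}\label{subalgebra-cor}
Let $S$ be a $k$-algebra that is finite dimensional over a central subfield $K\supseteq k$, and let $\sigma$ be a $k$-automorphism of $S$. Then every right noetherian cg subalgebra $A$ of $S[t,t^{-1};\sigma]$ has finite GK-dimension. In particular, Theorem~\ref{mainthm}(1) holds.
\end{corollary}

\begin{proof}
Let $K$ act on $N=S[t,t^{-1};\sigma]$ from the left and $A$ from the right. Then $N$ is a graded $A_K$-module with bounded Hilbert function, and it contains $A$ as a cyclic submodule.
\end{proof}

To justify Remark~\ref{intro-remark}, recall from \cite{GS} that a prime, right noetherian cg algebra $B$ has a graded quotient ring $Q(B)$ that is graded simple and graded artinian. We say that $B$ is birationally PI if the semisimple ring $Q(B)_0$ is finite over its centre.

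\begin{corollary}\label{prime-cor}
Let $A$ be a right noetherian cg algebra such that $A/\mathfrak p$ is birationally PI for every minimal prime $\mathfrak p$. Then $\GK A<\infty$.
\end{corollary}

\begin{proof}
The minimal primes are graded and some product of them is zero. So $A$ has a finite filtration whose factors are finitely generated graded modules over the rings $A/\mathfrak p$. We may therefore assume that $A$ is prime and infinite dimensional. Then $Q=Q(A)$ contains a homogeneous unit of positive degree, and so the left $Q_0$-modules $Q_n$ have bounded length. Write the centre of $Q_0$ as a product of fields $\prod_lF_l$, with corresponding idempotents $\varepsilon_l$. Each $\varepsilon_lQ$ is a graded $A_{F_l}$-module with bounded Hilbert function. By Theorem~\ref{growth-thm}, each $\varepsilon_lA$ has finite GK-dimension, and $A$ embeds in $\bigoplus_l\varepsilon_lA$.
\end{proof}

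\section{Degrees of birational maps}\label{degrees}

In this last section we prove parts (2), (3) and (4) of Theorem~\ref{mainthm}, and we keep the hypotheses of that theorem throughout. We regrade $A$ so that $t$ has degree one. The right Ore condition will be used in the following form:
\begin{equation}\label{ore}
\text{for each finite dimensional $k$-subspace $W\subset D$ there is a homogeneous $0\neq u\in A$ with $Wu\subseteq A$.}
\end{equation}

\begin{lemma}\label{fg-field}
The field $K$ is finitely generated over $k$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{descent} to $A\subseteq Q(A)$ to obtain a subfield $K_0$. Given $w\in K$, use \eqref{ore} to choose $0\neq u\in A$ with $wu\in A$. The elements $u$ and $wu$ of $K_0A$ are linearly dependent over $K$, and hence over $K_0$. Thus $w\in K_0$.
\end{proof}

If $K=k$ then $D=k$ and $\GK A=1$. From now on we assume that $d\geq1$ and use Notation~\ref{height}.

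\begin{notation}\label{deg-defn}
Choose a finite dimensional $k$-subspace $W\subset K$ that contains $1$ and generates $K$ as a field, and set $\deg\sigma^n=h(\sigma^n(W))$. If $W'$ is another finite dimensional subspace containing $1$, then $wW'\subseteq W^m$ for some $w\in K^\times$ and $m\geq1$. So Lemma~\ref{height-lemma}(1) gives $h(\sigma^n(W'))\leq m\,h(\sigma^n(W))$ for all $n$. Up to $\asymp$, the sequence $\deg\sigma^n$ is therefore independent of $W$. When $W$ is the space of sections of a very ample divisor $H$ on $X$, it is a constant multiple of the usual degree $(\sigma^n)^*H\cdot\pi^*\OO(1,\dots,1)^{d-1}$.
\end{notation}

\begin{proof}[Proof of Theorem~\ref{mainthm}(3,4)]
We first arrange that $t\in A$. Pick a nonzero element of $A$ of positive degree $m$. The Veronese ring $A^{(m)}$ is right noetherian and $A$ is a finitely generated right module over it \cite[Proposition~5.10]{AZ}, so the two rings have the same GK-dimension. Passing to $A^{(m)}$ does not change $D$, and it replaces $\sigma|_K$ by $\sigma^m|_K$. By Notation~\ref{deg-defn} we have $\deg\sigma^{mn+j}\asymp\deg\sigma^{mn}$ for each fixed $j$. So we may replace $A$ by $A^{(m)}$ and assume that $t\in A_1$.

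Put $r=\dim_KD$ and $\mc M_n^{(i)}=\OO_{\Gamma_i}A_n\subset Dt^n$, and define $\delta_n$ by \eqref{delta}. By \eqref{ore} and the fact that $t\in A$, we have $KA_n=Dt^n$ for $n\gg0$. For such $n$, right multiplication by $t$ embeds $\mc M_n^{(i)}$ in $\mc M_{n+1}^{(i)}$, and both sheaves have rank $r$. So $\delta_n$ is eventually nondecreasing. By Theorem~\ref{growth-thm} it is also eventually quasi-polynomial, say with period $p$. The constituent polynomials therefore have the same leading term, of degree $f$, say.

Choose $0\neq u\in A_m$ with $Wu\subseteq A_m$. After multiplying $u$ on the right by a power of $t$, we may assume that $m$ is a positive multiple of $p$. Since $W$ is central in $D$,
\[
(\sigma^n(W)\mc M^{(i)}_n)\,u=\mc M_n^{(i)}\,Wu\subseteq\mc M^{(i)}_{n+m}.
\]
Right multiplication by $u$ is a $K$-linear bijection $Dt^n\to Dt^{n+m}$. Comparing degrees and summing over $i$ gives
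\begin{equation}\label{upper}
r\deg\sigma^n\leq\delta_{n+m}-\delta_n\qquad\text{for }n\gg0.
\end{equation}
The left side is positive, by Lemma~\ref{height-lemma}(2), and so $f\geq1$. Set $e=f-1$. Then $\delta_n\asymp n^{e+1}$, and \eqref{upper} shows that $\deg\sigma^n=O(n^e)$.

For the opposite estimate, choose a $K$-basis $b_1=1,b_2,\dots,b_r$ of $D$ and use $\{t^nb_l\}_l$ as a basis of $Dt^n$. If $a$ is one of finitely many homogeneous generators of $A$, say of degree $j$, then $b_la=\sum_{l'}t^jc_{ll'}b_{l'}$ for some $c_{ll'}\in K$. Enlarge $W$ so that it contains all these coefficients. Then
\[
(t^nb_l)\,a=\sum_{l'}\sigma^{n+j}(c_{ll'})\,t^{n+j}b_{l'}.
\]
As $1\in W$, it follows by induction that the coordinates of every element of $A_n$ lie in $\sigma(W)\sigma^2(W)\cdots\sigma^n(W)$. By Lemma~\ref{height-lemma}(1), for $n\gg0$ we obtain
\[
\delta_n\leq r\sum_{j=1}^n\deg\sigma^j\leq rn\max_{j\leq n}\deg\sigma^j.
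\]
Together with the previous paragraph, this proves part (3).

By Theorem~\ref{growth-thm}, $\dim_kA_n=O(n^{d(e+1)})$, which is the upper bound in part (4). For the lower bound, Lemma~\ref{cohomology} shows that each $\HB^0(\Gamma_i,\mc M^{(i)})$ is a finitely generated $A_{K_i}$-module. By \eqref{RR}, the sum over $i$ of the dimensions of these modules in degree $n$ is at least $\delta_n$ minus a constant. Since $\delta_n\asymp n^{e+1}$, this forces $\GK A\geq e+2$.
\end{proof}

For example, the noetherian algebras of \cite{RSi} have $d=2$ and $e=1$, and their GK-dimension $4$ lies strictly between the two bounds in Theorem~\ref{mainthm}(4). The upper bound is attained by commutative polynomial rings, and the two bounds coincide when $d=1$ and $e=0$.

\begin{remark}\label{final-remark}
The hypothesis on $D$ enters only through the existence of a faithful module of bounded rank over a commutative field. This is what places all the windows in one variety of finite type, and we have no substitute for it when $D$ is not PI.

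To determine the Hilbert series of $A$, rather than bound its growth, one would want a version of Theorem~\ref{curve-thm} for the sheaves $\OO_XA_n$ on $X$ itself. These need not be locally free, as the na\"ive blowups already show, and so Lemma~\ref{finite-rank} does not apply to them. We do not know whether the algebras of Theorem~\ref{mainthm} always have rational Hilbert series.
\end{remark}

\begin{thebibliography}{ASZ}

\bibitem[ASZ]{ASZ} M.~Artin, L.~W. Small and J.~J. Zhang, \emph{Generic flatness for strongly Noetherian algebras}, J. Algebra \textbf{221} (1999), 579--610.

\bibitem[AV]{AV} M.~Artin and M.~Van den Bergh, \emph{Twisted homogeneous coordinate rings}, J. Algebra \textbf{133} (1990), 249--271.

\bibitem[AZ]{AZ} M.~Artin and J.~J. Zhang, \emph{Noncommutative projective schemes}, Adv. Math. \textbf{109} (1994), 228--287.

\bibitem[DF]{DF} J.~Diller and C.~Favre, \emph{Dynamics of bimeromorphic maps of surfaces}, Amer. J. Math. \textbf{123} (2001), 1135--1169.

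\bibitem[GS]{GS} K.~R. Goodearl and J.~T. Stafford, \emph{The graded version of Goldie's theorem}, Contemp. Math. \textbf{259} (2000), 237--240.

\bibitem[HP]{HP} B.~Hasselblatt and J.~Propp, \emph{Degree-growth of monomial maps}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 1375--1397.

\bibitem[dJ]{dJ} A.~J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[Ke]{Ke} D.~S. Keeler, \emph{Criteria for $\sigma$-ampleness}, J. Amer. Math. Soc. \textbf{13} (2000), 517--532.

\bibitem[Kl]{Kl} S.~L. Kleiman, \emph{Toward a numerical theory of ampleness}, Ann. of Math. \textbf{84} (1966), 293--344.

\bibitem[Pi]{Pi} D.~Piontkovski, \emph{Algebras of linear growth and the dynamical Mordell--Lang conjecture}, Adv. Math. \textbf{343} (2019), 141--156.

\bibitem[Ro]{Ro} D.~Rogalski, \emph{GK-dimension of birationally commutative surfaces}, Trans. Amer. Math. Soc. \textbf{361} (2009), 5921--5945.

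\bibitem[RSi]{RSi} D.~Rogalski and S.~J. Sierra, \emph{Some projective surfaces of GK-dimension 4}, Compos. Math. \textbf{148} (2012), 1195--1237; arXiv:1101.0737.

\bibitem[RS1]{RS1} D.~Rogalski and J.~T. Stafford, \emph{Na\"ive noncommutative blowups at zero-dimensional schemes}, J. Algebra \textbf{318} (2007), 794--833; arXiv:math/0612658.

\bibitem[RS2]{RS2} D.~Rogalski and J.~T. Stafford, \emph{A class of noncommutative projective surfaces}, Proc. London Math. Soc. \textbf{99} (2009), 100--144; arXiv:math/0612657.

\bibitem[RZ]{RZ} D.~Rogalski and J.~J. Zhang, \emph{Canonical maps to twisted rings}, Math. Z. \textbf{259} (2008), 433--455.

\bibitem[Si]{Si} S.~J. Sierra, \emph{Classifying birationally commutative projective surfaces}, Proc. London Math. Soc. \textbf{103} (2011), 139--196; arXiv:0910.5018.

\bibitem[SZ]{SZ} D.~R. Stephenson and J.~J. Zhang, \emph{Growth of graded Noetherian rings}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1593--1605.

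\end{thebibliography}
\end{document}
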